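\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{OP}{Open problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newenvironment{rmk}{\medskip\noindent\emph{Remark.}}{\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{The energy of Moser--Trudinger critical points to all orders, with optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the complete asymptotic expansion of the Dirichlet energy of blowing-up positive critical points of the Moser--Trudinger functional. On the unit disk, the critical point $u_\mu$ with maximum $\mu\to\infty$ satisfies
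$$\int_{B_1}|\nabla u_\mu|^2dx=4\pi\sum_{0\le n<\mu^2/4}\frac{c_n}{\mu^{2n}}+O(e^{-\mu^2/4})=4\pi+\frac{4\pi+8\pi/e}{\mu^4}+O(\mu^{-6}).$$
The coefficients are given by a recursion and grow like $\frac{1}{2\sqrt e}\frac{(2n)!}{n!}$. Hence the series diverges, and no other truncation has a remainder of smaller order. This sharpens the two-sided estimate of Mancini and Martinazzi and corrects the constant in its upper bound.

We prove the expansion, with the same remainder and with the exact growth of the coefficients, on every smooth bounded planar domain and for any number of bubbles. No symmetry or non-degeneracy is assumed.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain. By the Moser--Trudinger inequality \cite{mos}, the functional $\int_\Omega e^{u^2}dx$ is bounded on the sphere $\{u\in H^1_0(\Omega):\|\nabla u\|_{L^2}^2=\Lambda\}$ exactly when $\Lambda\le4\pi$. Its positive critical points on such spheres are the solutions of
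\begin{equation}\label{eq}
-\Delta u=\lambda ue^{u^2}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\de\Omega,\qquad\lambda>0.
\end{equation}
On the unit disk $B_1$ these solutions are radial. Malchiodi and Martinazzi \cite{MaM} showed that for each $\mu>0$ there is exactly one, $u_\mu$, with $u_\mu(0)=\mu$, and that its energy is continuous in $\mu$ and tends to $4\pi$ as $\mu\to\infty$. The limit is approached from above:

\begin{thmx}[Mancini--Martinazzi \cite{MM}]\label{trmMM}
As $\mu\to\infty$,
$$4\pi+\frac{4\pi}{\mu^4}+o(\mu^{-4})\le\|\nabla u_\mu\|_{L^2}^2\le4\pi+O(\mu^{-4}).$$
\end{thmx}

As shown in \cite{MM}, this estimate implies the critical inequality, the existence of extremals due to Carleson and Chang \cite{CC}, and the existence of two critical points at energies slightly above $4\pi$. Our first result replaces it by an equality with an exponentially small error.

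\begin{trm}\label{trmDisk}
There are real numbers $c_n$ such that, as $\mu\to\infty$,
\begin{equation}\label{expdisk}
\|\nabla u_\mu\|_{L^2}^2=4\pi\sum_{0\le n<\mu^2/4}\frac{c_n}{\mu^{2n}}+O(e^{-\mu^2/4}).
\end{equation}
If the sum is restricted to $n<M$ with $M$ fixed, the error is $O(\mu^{-2M})$. We have
\begin{equation}\label{firstdisk}
c_0=1,\qquad c_1=0,\qquad c_2=1+\frac2e,\qquad c_3=8+4\zeta(3)+\frac{28}{e}-\frac{3}{2e^2},
\end{equation}
where $\zeta$ is the Riemann zeta function, and
\begin{equation}\label{largedisk}
c_n=\frac{1}{2\sqrt e}\,\frac{(2n)!}{n!}\left(1+O(n^{-1/2})\right),\quad\text{as }n\to\infty.
\end{equation}
The remainder in \eqref{expdisk} is optimal, in the sense that
\begin{equation}\label{optimal}
\limsup_{\mu\to\infty}\ e^{\mu^2/4}\inf_{M\ge0}\Big|\|\nabla u_\mu\|_{L^2}^2-4\pi\sum_{n<M}\frac{c_n}{\mu^{2n}}\Big|>0.
\end{equation}
\end{trm}

The upper bound in \cite[Theorem 1]{MM} is stated as $4\pi+6\pi\mu^{-4}+o(\mu^{-4})$. Since $4\pi c_2\approx6.94\,\pi$, it does not hold with that constant. The reason is a factor $4$ that is lost between the integrals $(I)$ and $(II)$ in the proof of \cite[Proposition 14]{MM}; once it is restored, that proof gives $12\pi$ in place of $6\pi$. Theorem \ref{trmMM} and the three consequences just listed are not affected.

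\medskip

Theorem \ref{trmDisk} is a special case of a result that needs no symmetry. On a general domain several bubbles may appear \cite{DMR}, and blow-up is described to leading order by the following theorem, see \cite[Theorem 1.2 and Proposition 2.1]{DT}.

\begin{thmx}[Druet \cite{Dru}, Druet--Thizy \cite{DT}]\label{trmDT}
Let $(u_k,\lambda_k)$ solve \eqref{eq}, with $(u_k)$ bounded in $H^1_0(\Omega)$ and $\max_\Omega u_k\to\infty$. Along a subsequence, there are $N\ge1$ critical points $x_{1,k},\dots,x_{N,k}$ of $u_k$, converging to distinct points $\bar x_1,\dots,\bar x_N\in\Omega$, such that $\mu_{j,k}:=u_k(x_{j,k})\to\infty$ and:
\begin{itemize}
\item[(a)] $\|\nabla u_k\|_{L^2}^2\to4\pi N$, and $u_k\to0$ in $C^2_{\rm loc}(\bar\Omega\setminus\{\bar x_1,\dots,\bar x_N\})$;
\item[(b)] $\lambda_k\mu_{j,k}^2$ has a finite positive limit for each $j$;
\item[(c)] if $r_{j,k}^2\lambda_k\mu_{j,k}^2e^{\mu_{j,k}^2}=4$, then
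$$\mu_{j,k}\big(\mu_{j,k}-u_k(x_{j,k}+r_{j,k}x)\big)\to\log(1+|x|^2)\quad\text{in }C^2_{\rm loc}(\R^2);$$
\item[(d)] $\lambda_kd_k^2u_k^2e^{u_k^2}+d_ku_k|\nabla u_k|\le C$ in $\Omega$, where $d_k(x):=\min_j|x-x_{j,k}|$.
\end{itemize}
\end{thmx}

On simply connected domains the $H^1_0$ bound is automatic, by a recent result of Hu, Wu and Zou \cite{HWZ1}.

Let $\cP_N$ be the set of configurations $p=(x_1,\dots,x_N,\theta_1,\dots,\theta_N)$, where the $x_j\in\Omega$ are distinct, $0<\theta_j\le1$ and $\theta_1=1$. In Theorem \ref{trmDT} we may assume that $\mu_k:=\mu_{1,k}$ is the height of the lowest peak. Then
$$p_k:=\Big(x_{1,k},\dots,x_{N,k},\frac{\mu_k}{\mu_{1,k}},\dots,\frac{\mu_k}{\mu_{N,k}}\Big)$$
converges to some $\bar p\in\cP_N$. Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$, and for $p\in\cP_N$ set
$$\Gamma_j:=4\pi G(x_j,\cdot),\qquad H(x_j):=\lim_{x\to x_j}\big(\Gamma_j(x)+\log|x-x_j|^2\big),$$
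$$W_0:=\sum_{j=1}^N\theta_j\Gamma_j,\qquad h_j:=\theta_jH(x_j)+\sum_{i\ne j}\theta_i\Gamma_i(x_j).$$
In Section \ref{secformal} we describe a recursion that produces continuous functions $c_n:\cP_N\to\R$. Each of them is obtained from $G$ by finitely many integrations.

\begin{trm}\label{trmMain}
For every sequence as in Theorem \ref{trmDT},
\begin{equation}\label{expmain}
\|\nabla u_k\|_{L^2}^2=4\pi\sum_{0\le n<\mu_k^2/4}\frac{c_n(p_k)}{\mu_k^{2n}}+O(e^{-\mu_k^2/4}).
\end{equation}
The first coefficients are
\begin{equation}\label{firstmain}
c_0=N,\qquad c_1=0,\qquad c_2(p)=\sum_{j=1}^N\theta_j^4+\frac{e^{-1-h_1}}{\pi}\int_\Omega W_0^2\,dx,
\end{equation}
and, uniformly on compact subsets of $\cP_N$, as $n\to\infty$,
\begin{equation}\label{largemain}
c_n(p)=\frac{(2n)!}{n!}\left(\gamma_n+O(n^{-1/2})\right),\qquad\gamma_n:=\frac{1}{4\sqrt e}\sum_{j=1}^N\theta_j^{2n}\big(1+e^{h_j-h_1}\big).
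\end{equation}
\end{trm}

Notice that $\gamma_n\ge\frac1{2\sqrt e}$, with equality when $N=1$. So the series always diverges, and for one bubble the leading growth of its coefficients does not depend on the domain.

\begin{cor}\label{corfixed}
For every sequence as in Theorem \ref{trmDT} and every fixed $M$,
$$\|\nabla u_k\|_{L^2}^2=4\pi\sum_{n<M}\frac{c_n(p_k)}{\mu_k^{2n}}+O(\mu_k^{-2M}).$$
In particular $\mu_k^4\big(\|\nabla u_k\|_{L^2}^2-4\pi N\big)\to4\pi c_2(\bar p)>0$.
\end{cor}

Several works have refined or extended Theorem \ref{trmMM}. The closest is that of Thizy \cite{Thi}, who expanded the energy of concentrating maximizers of perturbed functionals and found a Green function term next to the bubble term of \cite{MM}. For $N=1$ the form of $c_2$ can be read off from his formula, and we do not claim it as new. Terms of the same kind were found by Guo and Liu \cite{GL} on $\R^2$, and by Hu, Wu and Zou \cite{HWZ2} on balls of dimension at least $3$, where they give the first correction to the energy. For several bubbles, convergence to $4\pi N$ from above is a key step in the work of De Marchis, Malchiodi, Martinazzi and Thizy \cite{DMMT} on closed surfaces, and in its planar counterpart \cite{MMT}. Fine asymptotics of one-bubble solutions are studied in \cite{LPP}. The number $4+2\zeta(3)$, twice which occurs in $c_3$, appears in the threshold nonlinearity of Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS}. All these expansions stop at a fixed low order. To our knowledge, the expansion to all orders, the exponentially small remainder and the growth of the coefficients are new even on the disk.

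\medskip

The proof does not construct correctors one at a time. We remove the necks that join the bubbles to the rest of $\Omega$, keeping a logarithmic length $L$ on either side. The energy $F_L(\ve)$ of the resulting problem is holomorphic in $\ve=\mu^{-2}$ on a disk of radius close to $1/L$, and for $L\approx\mu^2/2$ it gives the true energy up to $O(e^{-\mu^2/4})$. The derivative of $F_L$ in $L$ is, to leading order, the energy density at the cuts, which is explicit. Integrating in $L$ then gives both the growth of the coefficients and the error made by truncating at the smallest term. The latter device is classical, see e.g.\ \cite{Olv}.

In Section \ref{sec2} we deduce Corollary \ref{corfixed} and Theorem \ref{trmDisk} from Theorem \ref{trmMain}, which is proved in Section \ref{sec3}. Section \ref{sec4} contains two questions.

\paragraph{Notations} We write $\G f:=\int_\Omega G(\cdot,x')f(x')dx'$, and for a given configuration
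$$t_j(x):=\log\frac{1}{|x-x_j|^2},\qquad d(x):=\min_j|x-x_j|.$$
Thus $\{t_j\ge t\}$ is a disk of area $\pi e^{-t}$. Configurations range in a fixed compact subset of $\cP_N$. The positive constants $c$, $C$, and those implied by $O(\cdot)$, may depend on this set, on $\Omega$ and on the sequence $(u_k)$, but not on $k$, $L$, $\ve$ or $n$.

\section{Proof of Corollary \ref{corfixed} and Theorem \ref{trmDisk} using Theorem \ref{trmMain}}\label{sec2}

\begin{proof}[Proof of Corollary \ref{corfixed}]
Set $\ve=\mu_k^{-2}$ and $\tau_n=\frac{(2n)!}{n!}\ve^n$. By \eqref{largemain} we have $|c_n(p_k)|\ve^n\le C\tau_n$. Since $\tau_{n+1}/\tau_n=(4n+2)\ve$, the numbers $\tau_n$ decrease in the range $n<1/(4\ve)$. Hence the terms of \eqref{expmain} with $n\ge M$ add up to at most $C(\tau_M+\ve^{-1}\tau_{M+1})=O(\ve^M)$. The last assertion follows by taking $M=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trmDisk}]
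Let $\mu_k\to\infty$. By \cite{MaM} the energy of $u_{\mu_k}$ tends to $4\pi$, so Theorem \ref{trmDT} applies along a subsequence, with $N=1$. The origin is the only critical point of $u_{\mu_k}$, hence $p_k=(0,1)$. As $(\mu_k)$ was arbitrary, Theorem \ref{trmMain} and Corollary \ref{corfixed} give \eqref{expdisk}, its version with fixed $M$, and \eqref{largedisk}, with $c_n:=c_n(0,1)$. The values \eqref{firstdisk} are computed in Lemmas \ref{lemmac2} and \ref{lemmac3}.

To prove \eqref{optimal}, use \eqref{largedisk} and Stirling's formula to find $n_0$ and $c>0$ such that
$$4\pi\frac{c_n}{\mu^{2n}}\ge2c\Big(\frac{4n}{e\mu^2}\Big)^n\ge2c\,e^{-\mu^2/4}\quad\text{for all }n\ge n_0,\ \mu>0.$$
Consider the open sets
$$U_M:=\Big\{\mu>0:\Big|\|\nabla u_\mu\|_{L^2}^2-4\pi\sum_{n<M}\frac{c_n}{\mu^{2n}}\Big|<c\,e^{-\mu^2/4}\Big\}.$$
Those with $M\ge n_0$ are pairwise disjoint. Each $U_M$ is bounded, because the difference in its definition is asymptotic to $4\pi c_m\mu^{-2m}$, where $m\ge M$ is the first index with $c_m\ne0$. If \eqref{optimal} were false, the sets $U_M$ with $M\ge n_0$ would cover a half-line. This is impossible, since a half-line is connected and unbounded.
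\end{proof}

\section{Proof of Theorem \ref{trmMain}}\label{sec3}

We first construct $F_L$ and differentiate it in $L$ (Proposition \ref{propder}). We then compare it with the energy of $u_k$ (Proposition \ref{propcomp}) and with the truncated series (Proposition \ref{proptrunc}). The computation of the first coefficients is left to the end. Throughout the section,
$$\sigma:=\frac{19}{20},\qquad D_L:=\Big\{\ve\in\C:|\ve|<\frac{\sigma}{L}\Big\},$$
and $L\ge L_0$, where the constant $L_0$ will be increased finitely many times.

\subsection{A truncated problem with a complex parameter}\label{sectrunc}

Let $U$ be a radial solution of $-\Delta U=\lambda Ue^{U^2}$ with $U(0)=\mu$, and let $r^2\lambda\mu^2e^{\mu^2}=4$. Following \cite{MaM,MM}, but in a logarithmic variable, write $U=\mu-y(s)/\mu$ with $s=\log(|x|^2/r^2)$. With $\ve=\mu^{-2}$ the equation becomes
\begin{equation}\label{ode}
y''=(1-\ve y)V,\qquad V:=e^{s-2y+\ve y^2},\qquad y(-\infty)=y'(-\infty)=0.
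\end{equation}
For $\ve=0$ the solution is $y_0=\log(1+e^s)$, with $V_0=e^s(1+e^s)^{-2}\le e^{-|s|}$. We will need complex values of $\ve$. Set $\xi(s):=1+\max\{s,0\}$.

\begin{lemma}\label{lemmainner}
For $\ve\in D_L$, problem \eqref{ode} has a solution $y=y(s,\ve)$ on $(-\infty,L]$ which is holomorphic in $\ve$, real for real $\ve$, independent of $L$, and satisfies
\begin{equation}\label{innerbound}
|y-y_0|\le C|\ve|\xi,\qquad|V-V_0|\le C|\ve|\xi^2e^{-|s|/25}.
\end{equation}
\end{lemma}

\begin{proof}
For $y=y_0+v$ the equation reads
$$v''+2V_0v=\mathcal N(s,v):=V_0\big[(1-\ve y)e^{-2v+\ve y^2}-1+2v\big].$$
The homogeneous equation has the solutions $\psi_1=\tanh(s/2)$ and $\psi_2=s\psi_1-2$, with Wronskian $1$. We therefore solve
\begin{equation}\label{volterra}
v(s)=\int_{-\infty}^s\big(\psi_2(s)\psi_1(\tau)-\psi_1(s)\psi_2(\tau)\big)\mathcal N(\tau,v(\tau))\,d\tau.
\end{equation}
For $\tau\le s$ the kernel is bounded by $C\xi(s)(1+|\tau|)$. Consider continuous functions with $\|v\|:=\sup_{s\le L}|v|/\xi\le\delta$, where $\delta\le10^{-3}$. Since $0\le y_0\le\xi$ and $|\ve|\xi\le\sigma(1+1/L)$, for $L\ge200$ we have $|-2v+\ve y^2|\le\frac{24}{25}\xi$. The inequality $|e^z-1|\le|z|e^{|z|}$ then gives
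$$|\mathcal N(s,0)|\le C|\ve|\xi^2e^{-|s|/25},\qquad|\de_v\mathcal N(s,v)|\le C(\delta+|\ve|)\xi^2e^{-|s|/25},$$
with $C$ independent of $\delta$. If we fix $\delta$ small and then $L_0$ large, the right-hand side of \eqref{volterra} is a $\frac12$-contraction of the ball $\|v\|\le\delta$. Its fixed point satisfies $\|v\|\le C|\ve|$, and \eqref{innerbound} follows. The iterates starting from $v=0$ are holomorphic in $\ve$, real for real $\ve$ and independent of $L$, hence so is their limit.
\end{proof}

We attach to this solution the following holomorphic functions on $D_L$:
\begin{equation}\label{data}
\begin{gathered}
I_m:=\int_{-\infty}^Ly^mV\,ds,\qquad a_L:=y'(L),\qquad b_L:=y(L)-Ly'(L)=-\int_{-\infty}^Lsy''ds,\\
\beta_L:=b_L+\frac{I_1}{a_L},\qquad J_L:=\int_{-\infty}^L(1-\ve y)^2V\,ds.
\end{gathered}
\end{equation}
For $\ve=\mu^{-2}$, the number $4\pi J_L$ is the integral of $\lambda U^2e^{U^2}$ over $\{s\le L\}$. Integrating \eqref{ode} and the Pohozaev-type identity $(V+y'^2)'=V$, we get
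\begin{equation}\label{poho}
a_L=I_0-\ve I_1,\qquad I_0=a_L^2+V(L),\qquad a_L(a_L-1)=\ve I_1-V(L).
\end{equation}
Since $V_0\,ds=e^{-y_0}dy_0$ and $V_0$ is even, we have $\int_\R y_0^mV_0\,ds=m!$ and $\int_\R sV_0\,ds=0$. By \eqref{innerbound}, the quantities $a_L-1$, $I_1-1$, $J_L-1$ and $b_L$ are thus $O(1/L)$ on $D_L$. In particular $\beta_L$ is well defined, and \eqref{poho} yields
\begin{equation}\label{aL}
a_L=1+\ve+O(L^{-2}),\qquad\beta_L=1+O(1/L),\qquad y(L)=L+\ve L+O(1/L).
\end{equation}
Consequently, with $z:=\ve L$,
\begin{equation}\label{VL}
V(L)=e^{-L+\ve L^2}\big(e^{-2z+2z^2}+O(1/L)\big).
\end{equation}

We now turn to the region away from the peaks. Given $p\in\cP_N$ and $\ve\in D_L$, let
$$\Omega_L:=\{x\in\Omega:t_j(x)<L\text{ for all }j\},\qquad a_j:=a_L(\theta_j^2\ve).$$
For $\phi$ in the unit ball of $C^0(\bar\Omega;\C)$ define
\begin{equation}\label{outer}
\begin{split}
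W=W[\phi]&:=\sum_j\theta_ja_j\Gamma_j+\phi,\\
K=K[\phi]&:=\exp\Big(-H(x_1)-\frac1{a_1}\Big(\beta_L(\ve)+\sum_{j\ge2}\theta_ja_j\Gamma_j(x_1)+\phi(x_1)\Big)\Big),\\
\Phi(\phi)&:=4\ve K\,\G\big(\one_{\Omega_L}We^{\ve W^2}\big).
\end{split}
\end{equation}
Later $W$ will approximate $\mu_ku_k$, and $K$ will approximate $\lambda_k\mu_k^2/4$.

By \eqref{aL} we have $|W-W_0|\le C$ in $\Omega_L$. Any function $v$ with this property satisfies $|v|\le t_j+C$, hence $|\ve v^2|\le\sigma t_j+C$, in the part of $\Omega_L$ near $x_j$, and it is bounded elsewhere. Thus
\begin{equation}\label{dom}
|v-W_0|\le C\ \text{ in }\Omega_L\quad\Longrightarrow\quad|e^{\ve v^2}|\le C'd^{-2\sigma}\ \text{ in }\Omega_L.
\end{equation}
For each fixed $m$ the function $(1+W_0)^md^{-2\sigma}$ is bounded in $L^{41/40}(\Omega)$, and $\G$ maps this space continuously into $C^0(\bar\Omega)$. Hence $\Phi$ is holomorphic in $(\ve,\phi)$, and $\|\Phi\|+\|D_\phi\Phi\|\le C|\ve|$ on the unit ball. For $L_0$ large, $\Phi$ is a $\frac12$-contraction. Its fixed point $\phi_L$ is holomorphic in $\ve$, and $\|\phi_L\|_{L^\infty}\le C|\ve|$. With $W=W[\phi_L]$ and $K=K[\phi_L]$ we define
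\begin{equation}\label{defF}
F_L(\ve):=\sum_jJ_L(\theta_j^2\ve)+\frac{\ve^2K}{\pi}\int_{\Omega_L}W^2e^{\ve W^2}dx.
\end{equation}

\begin{prop}\label{propder}
The function $F_L$ is holomorphic in $D_L$, and $|F_L|\le C$ there. It is of class $C^1$ in $(L,\ve)$, and
\begin{equation}\label{derF}
\de_LF_L(\ve)=\sum_je^{-L+\theta_j^2\ve L^2}A_{j,L}(\ve L),
\end{equation}
where the $A_{j,L}$ are holomorphic in $\{|z|<\sigma\}$ and satisfy $|A_{j,L}-A_j|\le C/L$ there, with
$$A_j(z):=(1-\theta_j^2z)^2e^{-2\theta_j^2z+2\theta_j^4z^2}+e^{-1-h_1}\theta_j^2z^2e^{2\theta_jh_jz+2\theta_j^4z^2}.$$
\end{prop}

\begin{proof}
The first assertion follows from the construction. If $f$ is continuous away from the points $x_j$, then
\begin{equation}\label{coarea}
\de_L\int_{\Omega_L}f\,dx=\pi e^{-L}\sum_j\langle f\rangle_j,
\end{equation}
where $\langle\cdot\rangle_j$ is the mean over the circle $\{t_j=L\}$. The same formula holds for $G(x,\cdot)f$, as an identity in $C^0(\bar\Omega)$, because the single layer potentials $\langle G(x,\cdot)f\rangle_j$ are jointly continuous in $(x,L)$. So $\Phi$ is $C^1$ in $(L,\ve,\phi)$. By the implicit function theorem, $\phi_L$ and $F_L$ are $C^1$ as well.

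Set $E_j:=e^{-L+\theta_j^2\ve L^2}$ and $z:=\ve L$. We write $\cO(m)$ for any sum $\sum_jE_jg_j(\ve)$ in which the $g_j$ are holomorphic in $D_L$, take values in $\C$ or in $C^0(\bar\Omega;\C)$, and are bounded by $Cm$. Differentiating \eqref{data} and using \eqref{aL} and \eqref{VL}, we find $\de_La_j=\cO(1)$, $\de_L\beta_L=\cO(L)$ and
\begin{equation}\label{derJ}
\de_LJ_L(\theta_j^2\ve)=E_j(1-\theta_j^2z)^2e^{-2\theta_j^2z+2\theta_j^4z^2}+\cO(1/L).
\end{equation}
By \eqref{aL} and $\phi_L=O(1/L)$ we have $K=e^{-1-h_1}+O(1/L)$. For the same reason, on $\{t_j=L\}$,
\begin{equation}\label{circle}
\begin{split}
W&=\theta_jL+\theta_j^3z+h_j+O(1/L),\\
e^{-L}e^{\ve W^2}&=E_j\big(e^{2\theta_jh_jz+2\theta_j^4z^2}+O(1/L)\big).
\end{split}
\end{equation}
All these error terms are holomorphic in $\ve$.

Consider the partial derivative $\de_L\Phi$ at $\phi=\phi_L$. Since $\ve W=O(1)$ on the circles and $0\le\langle G(x,\cdot)\rangle_j\le CL$ for all $x$, the motion of $\de\Omega_L$ contributes $\cO(L)$. By \eqref{dom}, the variation of $a_j$ and $\beta_L$ contributes $\ve\,\cO(L)$. The operator $(I-D_\phi\Phi)^{-1}$ is holomorphic in $\ve$ and has norm at most $2$, so
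$$\de_L\phi_L=(I-D_\phi\Phi)^{-1}\de_L\Phi=\cO(L).$$

Finally we differentiate the last term of \eqref{defF}. By \eqref{dom}, the variation of $a_j$, $\beta_L$ and $\phi_L$ contributes $\ve^2\cO(L)=\cO(1/L)$. By \eqref{coarea} and \eqref{circle}, the motion of the boundary contributes
$$\sum_jE_j\,e^{-1-h_1}\theta_j^2z^2e^{2\theta_jh_jz+2\theta_j^4z^2}+\cO(1/L).$$
Adding \eqref{derJ} we obtain \eqref{derF}.
\end{proof}

\subsection{Comparison with the solutions}

Let $(u_k)$ be as in Theorem \ref{trmDT}. We take $k$ large, drop it from the notation, and work with the configuration $p=p_k$. Set
$$\ve:=\mu^{-2},\qquad\omega:=e^{-\mu^2/4},\qquad\kappa:=\frac{\lambda\mu^2}{4},\qquad w:=\mu u,\qquad f:=-\Delta w=4\ve\kappa we^{\ve w^2}.$$
By (b), $\kappa$ and the ratios $\theta_j=\mu/\mu_j$ are bounded away from $0$ and $\infty$, and
$$T_j:=\log r_j^{-2}=\mu_j^2+\log\frac{\lambda\mu_j^2}{4}=\mu_j^2+O(1).$$
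The variable $s$ of \eqref{ode} at the $j$-th peak is $s_j:=T_j-t_j$. Fix $t_0\ge1$ such that the disks $\{t_j\ge t_0\}$ are disjoint and contained in $\Omega$.

\begin{lemma}\label{lemmaneck}
In the annulus $\{t_0\le t_j\le T_j\}$ we have
\begin{equation}\label{neck}
u^2=\frac{t_j^2}{T_j}+O(1),\qquad|x-x_j|^2f\le Ce^{-s_jt_j/T_j}.
\end{equation}
\end{lemma}

\begin{proof}
Write $T=T_j$ and $s=T-t$. Let $\bar u(t)$ be the mean of $u$ over $\{t_j=t\}$, and let $Y(s):=\mu_j(\mu_j-\bar u(t))$. Since $u$ is superharmonic, $\bar u\le\mu_j$. By (d), the oscillation of $u^2$ on each of these circles is bounded, so $u^2=\bar u^2+O(1)$. Averaging \eqref{eq} we get
\begin{equation}\label{Ysecond}
0\le Y''(s)\le Ce^{\bar u(t)^2-t},\qquad t\ge t_0.
\end{equation}

By (a) and (c), the integral of $\lambda u^2e^{u^2}$ over each disk $\{t_j\ge t_0\}$ tends to $4\pi$. By (a) and an integration by parts, so does that of $|\nabla u|^2$. Hence $\int_{t_0}^T\bar u'^2dt\le1+o(1)$. As $\bar u(t_0)=o(1)$ and $\bar u(T)=\mu_j+o(1)$, expanding the square gives
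$$\int_{t_0}^T\Big(\bar u'-\frac1{\mu_j}\Big)^2dt=o(1).$$
Thus $\bar u(t)=t/\mu_j+o(1)\sqrt t$ uniformly in $[t_0,T]$. In particular $\bar u^2-t\le-t/3$ for $t_0\le t\le T/2$.

By (c) we have $Y\to y_0$ in $C^1_{\rm loc}(\R)$, so convexity gives $Y(s)\ge0.9s-C$ for $s\ge0$. Therefore, for $0\le s\le T/2$,
$$\bar u^2-t\le-0.8s+0.81\frac{s^2}{\mu_j^2}+C\le-\frac s3+C.$$
Now \eqref{Ysecond} shows that $Y''\le Ce^{-\min\{s,t\}/3}$ on $[0,T-t_0]$. It follows that $Y'$ is bounded on this interval, and that
$$|Y'(s)-Y'(T/2)|\le Ce^{-\min\{s,t\}/3},\qquad Y(s)=Y'(T/2)\,s+O(1).$$

The bound on $Y'$ means that the integral of $f$ over $\{t_j\ge t_0\}$ is bounded, and this holds for every $j$. By (a), $f\to0$ uniformly outside the disks $\{t_j\ge t_0+1\}$. From $w=\G f$ we then get $\mu\bar u(t_0)=O(1)$, that is, $Y(T-t_0)=\mu_j^2+O(1)$. Hence $Y'(T/2)=1+O(\mu^{-2})$, and $\mu_j\bar u(t)=t+O(1)$ on $[t_0,T]$. This proves the first estimate in \eqref{neck}. The second follows from it, because $\mu\lambda u\le C$.
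\end{proof}

Close to the peaks we use the following comparison with radial solutions.

\begin{lemma}[{\cite[Proposition 3.1(b)]{DT}}]\label{lemmaDT}
In the setting of Theorem \ref{trmDT}, let $\rho=\rho_k\to0$ with $\rho/r_j\to\infty$, and assume that $|x-x_j||\nabla u|\le C/\mu_j$ in $B_\rho(x_j)$. Let $U$ be the solution of $-\Delta U=\lambda Ue^{U^2}$ which is radial about $x_j$ and has $U(x_j)=\mu_j$. Then $|\nabla(u-U)|\le C/(\mu_j\rho)$ in $B_\rho(x_j)$.
\end{lemma}

\begin{prop}\label{propcomp}
For $L:=\frac12\min_jT_j=\frac12\mu^2+O(1)$ we have $\ve\in D_L$ and
$$\|\nabla u\|_{L^2}^2=4\pi F_L(\ve)+O(\omega).$$
\end{prop}

\begin{proof}
Clearly $\ve L\to\frac12<\sigma$. We split each disk $\{t_j\ge L\}$ into the core $\{s_j\le L\}$ and the neck $\{L<s_j\le T_j-L\}$.

\emph{Step 1: cores and necks.} By \eqref{neck} and (c) we have $u\ge c\mu$ in $\{t_j\ge T_j/4\}$. So by (d), Lemma \ref{lemmaDT} applies with $\rho=e^{-T_j/8}$, and it gives
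$$\mu_j|u-U|\le Ce^{s_j/2-3T_j/8}\quad\text{in }\{s_j\le L\}.$$
By uniqueness for the radial Cauchy problem, $U=\mu_j-y(s_j)/\mu_j$ in the core, where $y=y(\cdot,\theta_j^2\ve)$. Consequently, in the core, $ue^{u^2}$ and $u^2e^{u^2}$ agree with $Ue^{U^2}$ and $U^2e^{U^2}$ up to factors $1+O(e^{s_j/2-3T_j/8})$. Moreover $y=y_0+O(1)$ and $\ve L=\frac12+O(\ve)$, so $0<y''\le Ce^{-|s|/2}$ for $s\le L$. Define
$$f_j:=\frac{4\theta_jy''(s_j)}{|x-x_j|^2}\one_{\{s_j\le L\}},\qquad g_j:=f\one_{\{t_j\ge L\}}-f_j.$$
In the core we have $f_j=\mu\lambda Ue^{U^2}$, hence
$$|x-x_j|^2|g_j|\le Ce^{-3\mu^2/8}\min\{1,e^{s_j}\}.$$
The neck has length $l:=T_j-2L\ge0$ in the variable $s_j$, and there
$$\frac{s_jt_j}{T_j}\ge\frac{L(T_j-L)}{T_j}=\frac L2+\frac{L}{2T_j}\,l\ge\frac L2+cl.$$
So \eqref{neck} gives $|x-x_j|^2|g_j|\le C\omega e^{-cl}$ in the neck. After integration in the angle, $|x-x_j|^{-2}dx$ becomes $\pi\,ds_j$. Since $le^{-cl}\le C$, we obtain
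\begin{equation}\label{gj}
|g_j|\le\frac{C\omega}{|x-x_j|^2},\qquad\int_\Omega|g_j|\,dx\le C\omega,\qquad\int_\Omega t_j|g_j|\,dx\le\frac{C\omega}{\ve}.
\end{equation}
As $u\le C\mu$, the same estimates give
\begin{equation}\label{innerenergy}
\int_{\{t_j\ge L\}}\lambda u^2e^{u^2}dx=4\pi J_L(\theta_j^2\ve)+O(\omega).
\end{equation}

\emph{Step 2: the solution in $\Omega_L$.} Let $\tilde\phi:=\G(\one_{\Omega_L}f)$, so that
\begin{equation}\label{green}
w=\tilde\phi+\sum_j(\G f_j+\G g_j).
\end{equation}
By \eqref{neck} and (a) we have $f\le C\mu^{-1}(1+W_0)d^{-1}$ in $\Omega_L$. Hence $\|\tilde\phi\|_{L^\infty}\le C/\mu<1$. The function $f_j$ is radial about $x_j$ and has integral $4\pi\theta_ja_j$. By the mean value property, $\G f_j=\theta_ja_j\Gamma_j$ outside the $j$-th core. Moreover
$$0\le2\pi G(x,x')\le\log\frac{C}{|x-x_j|}+\log^+\frac{|x-x_j|}{2|x-x'|}.$$
Using the second bound of \eqref{gj} for the first summand and the first bound for the second summand, we get $|\G g_j|\le C\omega(1+W_0)$. Therefore
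\begin{equation}\label{wW}
|w-W[\tilde\phi]|\le C\omega(1+W_0)\quad\text{in }\Omega_L.
\end{equation}
In particular $|w-W_0|\le C$ in $\Omega_L$.

\emph{Step 3: the multiplier.} We evaluate \eqref{green} at $x_1$. Here $w(x_1)=1/\ve$ and $T_1=1/\ve+\log\kappa$. Since $\Gamma_1-t_1$ is harmonic,
$$\G f_1(x_1)=\int_{-\infty}^L\big(T_1-s+H(x_1)\big)y''(s,\ve)\,ds=a_1\big(T_1+H(x_1)\big)+b_L(\ve).$$
Together with \eqref{gj} this gives
$$\frac{a_1-1}{\ve}+b_L(\ve)+a_1\big(\log\kappa+H(x_1)\big)+\sum_{j\ge2}\theta_ja_j\Gamma_j(x_1)+\tilde\phi(x_1)=O(\omega/\ve).$$
By \eqref{VL} we have $V(L)=O(\omega)$. So by \eqref{poho} the first two terms add up to $\beta_L(\ve)+O(\omega/\ve)$, and we conclude that
\begin{equation}\label{kappaK}
\kappa=K[\tilde\phi]+O(\omega/\ve).
\end{equation}

\emph{Step 4: conclusion.} Recall that $\tilde\phi=4\ve\kappa\,\G(\one_{\Omega_L}we^{\ve w^2})$. We use \eqref{wW} and \eqref{kappaK}, and apply \eqref{dom} along the segment from $w$ to $W[\tilde\phi]$. This gives $\|\tilde\phi-\Phi(\tilde\phi)\|_{L^\infty}\le C\omega$. As $\Phi$ is a $\frac12$-contraction, $\|\tilde\phi-\phi_L\|_{L^\infty}\le C\omega$. Thus \eqref{wW} and \eqref{kappaK} also hold for $W=W[\phi_L]$ and $K=K[\phi_L]$. By \eqref{dom} again,
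$$\int_{\Omega_L}\lambda u^2e^{u^2}dx=4\ve^2\kappa\int_{\Omega_L}w^2e^{\ve w^2}dx=4\ve^2K\int_{\Omega_L}W^2e^{\ve W^2}dx+O(\omega).$$
Since $\|\nabla u\|_{L^2}^2=\int_\Omega\lambda u^2e^{u^2}dx$, it remains only to add \eqref{innerenergy}.
\end{proof}

\subsection{Proof of Theorem \ref{trmMain} completed}

Write $F_L(\ve)=\sum_{n\ge0}c_{n,L}\ve^n$. By Cauchy's estimates,
\begin{equation}\label{cauchy}
|c_{n,L}|\le C(L/\sigma)^n.
\end{equation}
In particular, for large $n$,
\begin{equation}\label{start}
|c_{n,L_n}|\le C(1.17\,n)^n,\quad\text{where }L_n:=\frac{10n}{9}.
\end{equation}
For $L\ge L_n$ we control $c_{n,L}$ through its derivative.

\begin{lemma}\label{lemmacoef}
For $L\ge L_0$ and $0\le n\le0.9L$ we have, with $\gamma_n$ as in \eqref{largemain},
$$\de_Lc_{n,L}=e^{-L}\frac{L^{2n}}{n!}\,\alpha(L,n),\qquad\alpha(L,n)=\gamma_n+O\Big(\frac1{n+1}+\Big|\frac nL-\frac12\Big|\Big).$$
Consequently the limits $c_n(p):=\lim_{L\to\infty}c_{n,L}$ exist, and they satisfy \eqref{largemain}.
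\end{lemma}

\begin{proof}
Write $A_{j,L}(z)=\sum_iA_{j,L,i}z^i$, so that $|A_{j,L,i}|\le C\sigma^{-i}$. Taking the coefficient of $\ve^n$ in \eqref{derF} we find
$$\alpha(L,n)=\sum_j\sum_{i=0}^nA_{j,L,i}\,\theta_j^{2(n-i)}\frac{n!}{(n-i)!\,L^i}.$$
For $n=0$ this is bounded, as claimed. Let $n\ge1$. For $0\le i\le n$ and $0<\theta\le1$ we have the elementary inequalities
\begin{equation}\label{elem}
0\le\theta^{2(n-i)}-\theta^{2n}\le\frac in,\qquad0\le1-\frac{n!}{(n-i)!\,n^i}\le\frac{i^2}{n}.
\end{equation}
So the term of index $(j,i)$ equals $A_{j,L,i}(n/L)^i\big(\theta_j^{2n}+O(i^2/n)\big)$. This is trivially true for $i>n$ as well, if those terms are read as zero. Since $n/(\sigma L)\le18/19$, we can sum over $i$ and obtain
$$\alpha(L,n)=\sum_j\theta_j^{2n}A_{j,L}(n/L)+O(1/n).$$
By Proposition \ref{propder},
$$A_{j,L}(n/L)=\frac{1+e^{h_j-h_1}}{4\sqrt e}+O\Big(\frac1L+\Big|\frac nL-\frac12\Big|+(1-\theta_j)\Big).$$
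As $\theta_j^{2n}(1-\theta_j)\le1/n$, the formula for $\alpha$ follows.

In particular $\alpha$ is bounded, so $\de_Lc_{n,L}$ is integrable at infinity and $c_n$ exists. For large $n$,
$$\frac{n!}{(2n)!}\,c_n=\frac{n!}{(2n)!}\,c_{n,L_n}+\int_{L_n}^\infty\alpha(L,n)\,\frac{e^{-L}L^{2n}}{(2n)!}\,dL.$$
The first term is exponentially small by \eqref{start}, because $(2n)!/n!\sim\sqrt2\,(4n/e)^n$ and $4/e>1.47$. The function $e^{-L}L^{2n}/(2n)!$ is a probability density on $(0,\infty)$ with mean and variance $2n+1$. Hence it gives mass $O(1/n)$ to $(0,L_n)$, and the mean of $|L-2n|$ is $O(\sqrt n)$. Since $|n/L-\frac12|\le|L-2n|/n$ for $L\ge L_n$, the integral equals $\gamma_n+O(n^{-1/2})$.
\end{proof}

In the next proposition, estimating in absolute value would lose a factor $\sqrt M$. A cancellation removes it.

\begin{prop}\label{proptrunc}
Let $\ve\to0^+$, let $L=\frac1{2\ve}+O(1)$, and let $M=\frac1{4\ve}+O(1)$ be an integer. Then
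$$F_L(\ve)=\sum_{n<M}c_n\ve^n+O(e^{-M}).$$
\end{prop}

\begin{proof}
Set $q(\ell,n):=e^{-\ell}(\ve\ell^2)^n/n!$. By Lemma \ref{lemmacoef},
$$F_L(\ve)-\sum_{n<M}c_n\ve^n=\sum_{n\ge M}c_{n,L}\ve^n-\sum_{n<M}\int_L^\infty q(\ell,n)\alpha(\ell,n)\,d\ell.$$
We have $\ve L/\sigma\to10/19$ and $1.8\log(19/10)>1.1$. So by \eqref{cauchy} the terms with $n>0.9L$ contribute $O(e^{-M})$. For $M\le n\le0.9L$ we write
$$c_{n,L}\ve^n=c_{n,L_n}\ve^n+\int_{L_n}^Lq(\ell,n)\alpha(\ell,n)\,d\ell.$$
By \eqref{start} we have $|c_{n,L_n}|\ve^n\le C(0.3\,n/M)^n\le Ce^{-1.1M}$, because the convex function $\tau\log(0.3\tau)$ is smaller than $-1.1$ at $\tau=1$ and at $\tau=1.8$. Thus
\begin{equation}\label{twosets}
F_L(\ve)-\sum_{n<M}c_n\ve^n=\int_{S_-}q\alpha-\int_{S_+}q\alpha+O(e^{-M}).
\end{equation}
Here we integrate in $\ell$ and sum in $n$ over the sets
$$S_-:=\{(\ell,n):n\ge M,\ L_n\le\ell\le L\},\qquad S_+:=\{(\ell,n):0\le n<M,\ \ell\ge L\}.$$

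Put $\ell=L+\eta$, $n=M-\frac12+\nu$ and $R:=|\eta|+|\nu|\ge\frac12$. On $S_\pm$ we have $\eta\nu\le0$, $|\nu|\le M$ and $\ell\ge L/2$. Since $L=2M+O(1)$ and $\ve L^2=M+O(1)$, we have $q(L,M)\le CM^{-1/2}e^{-M}$ by Stirling's formula, and
\begin{equation}\label{logq}
\log\frac{q(\ell,n)}{q(L,M)}=\Big[L\log\Big(1+\frac\eta L\Big)-\eta\Big]+2\nu\log\Big(1+\frac\eta L\Big)-\log\frac{n!}{M!\,M^{n-M}}+O\Big(\frac RM\Big).
\end{equation}
The first three terms on the right are at most $-c\min\{\eta^2/M,|\eta|\}$, $0$ and $C-c\nu^2/M$, respectively. Hence
$$q(\ell,n)\le Cq(L,M)e^{-c\min\{R^2/M,R\}}\quad\text{on }S_\pm,$$
and the region $R>M^{2/3}$ contributes $O(e^{-M})$ to \eqref{twosets}.

For $R\le M^{2/3}$, Lemma \ref{lemmacoef} and \eqref{elem} give $\alpha=\gamma_M+O(R/M)$. A Taylor expansion of \eqref{logq} then yields
$$q\alpha=q(L,M)\exp\Big(-\frac{\eta^2-4\eta\nu+2\nu^2}{4M}\Big)\Big(\gamma_M+O\Big(\frac RM+\frac{R^3}{M^2}\Big)\Big).$$
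In this region the reflection $(\eta,\nu)\mapsto(-\eta,-\nu)$ exchanges $S_-$ and $S_+$, and it preserves the measure and the exponential. So the terms containing $\gamma_M$ cancel in \eqref{twosets}. Since $\eta\nu\le0$, the exponential is at most $e^{-cR^2/M}$, and what is left is bounded by
$$Cq(L,M)\int_{S_-\cup S_+}e^{-cR^2/M}\Big(\frac RM+\frac{R^3}{M^2}\Big)\le Cq(L,M)M^{1/2}\le Ce^{-M}.$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trmMain} (completed)]
The configurations $p_k$ lie in a compact subset of $\cP_N$. So \eqref{expmain} follows from Propositions \ref{propcomp} and \ref{proptrunc}, with $\ve=\mu_k^{-2}$ and $M=\lceil\mu_k^2/4\rceil$. Formula \eqref{largemain} was proved in Lemma \ref{lemmacoef}. The recursion, the continuity of the $c_n$ and \eqref{firstmain} are contained in Lemma \ref{lemmac2} below.
\end{proof}

\subsection{The recursion and a variance formula}\label{secformal}

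The recursion consists in setting $L=\infty$ in Section \ref{sectrunc} and reading every equation as an identity between formal power series in $\ve$. It has three steps.
\begin{enumerate}
\item Find $y=\sum y_n\ve^n$ from \eqref{volterra}. The coefficient of $\ve^n$ in $\mathcal N$ involves only $y_0,\dots,y_{n-1}$. Then define series $I_m$, $a$, $b$, $\beta$, $J$ by \eqref{data}, with integrals over $\R$ and with $a=\int_\R y''ds$.
\item Find $\phi=\sum\phi_n\ve^n$ from the equation $\phi=\Phi(\phi)$, where $\Phi$ is as in \eqref{outer} with $\Omega_L$ replaced by $\Omega$. Because of the factor $\ve$ in $\Phi$, each $\phi_n$ is determined by the previous ones.
\item Insert these series in \eqref{defF}, again with $\Omega$ in place of $\Omega_L$, and call the result $F$.
\end{enumerate}
For formal series, $O(\ve^m)$ stands for terms of order at least $m$.

\begin{lemma}\label{lemmac2}
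We have $F=\sum c_n(p)\ve^n$. The $c_n$ are continuous on $\cP_N$ and satisfy \eqref{firstmain}.
\end{lemma}

\begin{proof}
By \eqref{innerbound} with $L=\max\{s,L_0\}$ and Cauchy's estimates, each $y_n$ is bounded by a constant times a power of $\xi$. So each Taylor coefficient of $V$ is bounded by a polynomial in $\xi$ times $e^{-|s|}$. Hence the Taylor coefficients of the functions \eqref{data} converge, as $L\to\infty$, to those defined in the first step.

The Taylor coefficients of $We^{\ve W^2}$ and $W^2e^{\ve W^2}$ are polynomials in the $\theta_j\Gamma_j$ and in the coefficients of $a_j$ and $\phi_L$. Moreover $\Gamma_j$ belongs to $L^r(\Omega)$ for every $r<\infty$, and depends continuously on $x_j$ in these spaces. By induction on $n$, the $n$-th coefficient of $\phi_L$ converges in $C^0(\bar\Omega)$ to $\phi_n$, which is continuous in $p$. It follows that $c_{n,L}$ converges to the $n$-th coefficient of $F$, and that this coefficient is continuous in $p$.

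In the limit, \eqref{poho} becomes $I_0=a^2$ and $\ve I_1=a(a-1)$. Therefore
\begin{equation}\label{variance}
J=I_0-2\ve I_1+\ve^2I_2=1-(a-1)^2+\ve^2I_2=1+\ve^2\Big(I_2-\frac{I_1^2}{I_0}\Big).
\end{equation}
As $I_m=m!+O(\ve)$, we get $J=1+\ve^2+O(\ve^3)$. Finally $K=e^{-1-h_1}+O(\ve)$ and $W=W_0+O(\ve)$, so \eqref{defF} gives \eqref{firstmain}.
\end{proof}

\begin{rmk}
Open problem 3 of \cite{MM} asks for a geometric meaning of the bubble term $4\pi\mu^{-4}$ and of its sign. Formula \eqref{variance} provides one. Under stereographic projection, $V_0\,ds$ is the normalized area measure of $S^2$, and $4e^{-2y_0}$ is the conformal factor of the round metric. If $\bar y_0$ is the mean of $y_0$ on $S^2$, the coefficient in question is
$$4\pi\Big(I_2-\frac{I_1^2}{I_0}\Big)\Big|_{\ve=0}=\int_{S^2}(y_0-\bar y_0)^2\,dA.$$
It is positive because it is $4\pi$ times the variance of the logarithmic conformal factor.
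\end{rmk}

\begin{lemma}\label{lemmac3}
For $\Omega=B_1$, $N=1$ and $x_1=0$, the first coefficients are given by \eqref{firstdisk}.
\end{lemma}

\begin{proof}
We have $a=1+\ve+O(\ve^2)$, so $I_0=1+2\ve+O(\ve^2)$. Since $y_0'>0$, we may take $y$ as the independent variable and write $y'=P(y)$ as a formal series. The last identity in \eqref{poho}, with $s$ in place of $L$, gives $V=P-P^2+\ve\int_{-\infty}^syV\,d\tau$. Hence
$$\frac{dP}{dy}=(1-\ve y)\Big(1-P+\frac\ve P\int_{-\infty}^syV\,d\tau\Big),\qquad P(0)=0.$$
At order zero $P=1-e^{-y}$, and the integral equals $1-(1+y)e^{-y}$. If we write $a-P=e^{-y}+\ve Q(y)+O(\ve^2)$, the terms of order one give
$$Q'+Q=ye^{-y}+\frac{y}{e^y-1},\qquad Q(0)=1.$$
Integrating this equation against $1$ and against $y$ we find
$$\int_0^\infty Q\,dy=2+\zeta(2),\qquad\int_0^\infty yQ\,dy=4+\zeta(2)+2\zeta(3).$$
For $m\ge1$, an integration by parts gives
$$I_m-\ve I_{m+1}=\int_\R y^my''ds=m\int_0^\infty y^{m-1}(a-P)\,dy.$$
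Therefore
$$I_1=1+\big(4+\zeta(2)\big)\ve+O(\ve^2),\qquad I_2=2+\big(14+2\zeta(2)+4\zeta(3)\big)\ve+O(\ve^2),$$
and by \eqref{variance}
\begin{equation}\label{J3}
J=1+\ve^2+\big(8+4\zeta(3)\big)\ve^3+O(\ve^4).
\end{equation}

The first corrector was computed in \cite{MaM}; it is the function $-w_0$ of \cite[Lemma 9]{MM}. In our variables it reads
$$y_1=y_0-2y_0'+\frac{y_0^2}{2}-\tanh\Big(\frac s2\Big)\int_0^{y_0}\frac{\tau\,d\tau}{1-e^{-\tau}}=s-2-\zeta(2)+o(1),\quad\text{as }s\to\infty.$$
Thus $b=-(2+\zeta(2))\ve+O(\ve^2)$, and $\beta/a=b/a+I_1/I_0=1+O(\ve^2)$.

On the disk we have $H(0)=0$ and $\Gamma_1=t:=\log|x|^{-2}$. On radial functions, $\Delta=4e^t\de_t^2$ and $dx=\pi e^{-t}dt$. So \eqref{outer} gives
$$\phi=\frac\ve e\big(2-(t+2)e^{-t}\big)+O(\ve^2),\qquad K=\frac1e\Big(1-\frac{2\ve}{e}\Big)+O(\ve^2),$$
and, up to $O(\ve^2)$,
$$\frac1\pi\int_{B_1}W^2e^{\ve W^2}dx=\int_0^\infty\big(t^2+2\ve t^2+\ve t^4+2t\phi\big)e^{-t}dt=2+\Big(28+\frac{5}{2e}\Big)\ve.$$
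The last term of \eqref{defF} is therefore
$$\frac2e\,\ve^2+\Big(\frac{28}{e}-\frac{3}{2e^2}\Big)\ve^3+O(\ve^4).$$
Adding \eqref{J3} we obtain \eqref{firstdisk}.
\end{proof}

\section{Two open problems}\label{sec4}

On the disk, $c_2$ and $c_3$ are positive, and so is $c_n$ for all large $n$.

\begin{OP}
Is $c_n>0$ for every $n\ge2$ on the disk? Is the same true at every blow-up configuration of an arbitrary domain?
\end{OP}

In Theorem \ref{trmMain} the coefficients are evaluated at the actual configuration $p_k$. This is why no non-degeneracy is needed. The limit $\bar p$ solves a finite-dimensional system, see \cite[Theorem 1.2(e)]{DT}, but we have not studied how $p_k$ approaches it.

\begin{OP}
Assume that $\bar p$ is a non-degenerate solution of that system. Does \eqref{expmain} hold, with the same remainder, for a series whose coefficients depend only on $\Omega$ and $\bar p$?
\end{OP}

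\end{document}
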